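\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lt}{lt}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sX}{\mathcal X}
\newcommand{\Skl}{\mathit{Skl}}
\newcommand{\QVB}{Q_{VdB}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ssm}{\smallsetminus}

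\title{A short proof that noncommutative planes and quadrics are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14A22, 16P40, 16S38, 16W50; Secondary: 14H52.}
\keywords{Sklyanin algebras, noncommutative quadrics, overrings, minimal models}

\begin{document}

\begin{abstract}
As a step towards classifying noncommutative projective surfaces, Rogalski, Sierra and Stafford proved
that Sklyanin algebras and Van den Bergh quadrics are minimal models: they have no proper connected graded
noetherian overrings inside their localisation along the elliptic curve.

\noindent
We give a short proof of their theorem, in which smooth and singular quadrics are treated together.
It also yields their result on arbitrary overrings.

\smallskip\noindent
{\bf Theorem A:} {\it Let $S$ be a Sklyanin algebra or a Van den Bergh quadric whose associated automorphism has
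infinite order. Every connected graded noetherian maximal order between $S$ and its graded quotient ring has a
Veronese ring isomorphic to a Veronese ring of $S$.}
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%
\section{Introduction}\label{INTRO}

Artin's programme \cite{Ar} asks for a classification of noncommutative projective surfaces, first up to birational
equivalence and then within each birational class. For commutative surfaces the second step begins with the minimal
models. In the noncommutative setting, contracting a curve enlarges the homogeneous coordinate ring
\cite{RSSblowdown}, so a minimal model should be a graded ring that can hardly be enlarged. Rogalski, Sierra and
Stafford \cite{RSSmin} showed that the noncommutative plane and the noncommutative quadrics have this property.
The purpose of this paper is to give a simpler proof.

We work over an algebraically closed field $\kk$. An algebra is \emph{connected graded} (\emph{cg}) if it is
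$\mathbb N$-graded and finitely generated, with $\kk$ as its degree zero part. Let $S$ be a quadratic Sklyanin
algebra $\Skl$, a cubic Sklyanin algebra $\Skl'$ or a Van den Bergh quadric $\QVB$; see Notation~\ref{not:algebras}.
As in \cite{RSSmin}, the associated automorphism $\sigma$ of the elliptic curve $E$ has infinite order, and
$\operatorname{char}\kk=0$ in the case of quadrics. The algebra $S$ has a central element $g$ of degree $d=3$, $4$
or $2$ respectively, and we put $T=S^{(d)}$. For $U=S$ or $T$, write $Q_{gr}(U)$ for the graded quotient ring and
$U_{(g)}$ for the localisation of $U$ at the homogeneous elements outside $gU$.

The following is the main theorem of \cite{RSSmin} together with its corollary for $S$ (Theorems~1.5 and 6.16 and
Corollary~6.18 there). In the language of that paper, it says that $T$ is a \emph{minimal elliptic surface}.

\begin{theorem}\label{ithm:main} {\rm (See Theorem~\ref{thm:main}.)}
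Let $U=S$ or $U=T$. The only cg noetherian algebra $R$ with $U\subseteq R\subset U_{(g)}$ is $U$ itself.
\end{theorem}

If $g$ is allowed in denominators then there are some obvious overrings. For a rational number $\lambda\leq 0$, set
\begin{equation}\label{eq:Ulambda}
U(\lambda)=\bigoplus_{n\geq 0} g^{\lceil \lambda n\rceil}\,U_{n-d\lceil \lambda n\rceil},
\end{equation}
where $T$ is graded as a subring of $S$. Recall that a graded domain $R$ is a \emph{maximal order} if there is no
graded algebra $R\subsetneqq R'\subset Q_{gr}(R)$ with $aR'b\subseteq R$ for some nonzero $a,b\in R$. The next result
contains Theorem~A, which is also due to Rogalski, Sierra and Stafford \cite[Theorem~7.1]{RSSmin}.

\begin{theorem}\label{ithm:orders} {\rm (See Theorem~\ref{thm:orders}.)}
Let $U=S$ or $U=T$, and let $R$ be a cg noetherian algebra with $U\subseteq R\subset Q_{gr}(U)$. Then
$g^mU(\lambda)\subseteq R\subseteq U(\lambda)$ for some $\lambda$ and $m$. If $R$ is a maximal order, then
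$R=U(\lambda)$, and $R$ and $U$ have isomorphic Veronese rings.
\end{theorem}

The proof in \cite{RSSmin}, which is the only one known to us, divides according to the structure of the ring
$A=S[g^{-1}]_0$. When $A$ is hereditary it adapts an argument of Goodearl \cite{Go}. When $A$ has infinite global
dimension it needs the singularity category of $A$, which is identified by a theorem of Crawford. When $A$ has global
dimension two it passes to a singular quadric by Van den Bergh's translation principle. In all cases $R$ must first be
compared with its $g$-divisible hull, and this uses the Artin--Stafford structure theory for graded domains of
quadratic growth. None of these tools is needed here.

Our argument runs as follows. Suppose that $C=R[g^{-1}]_0$ is larger than $A$. Reduction modulo $g$ turns homogeneous
elements of $Q_{gr}(S)$ into rational functions on $E$. Because $R$ is noetherian, the functions that come from $C$
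have poles of bounded order (Lemma~\ref{lem:poles}). On the other hand, a count of degrees in a minimal free resolution
produces an element $x$ of degree zero whose reduction is not constant, and which lies in the reflexive hull of a
module built from $C$ (Lemma~\ref{lem:degreezero}). Over $A$, a module has finite codimension in its reflexive hull,
and a single nonzero ideal $I$ kills all finite dimensional modules (Proposition~\ref{prop:ideal}). So, up to a shift
of grading, $Ix\subseteq C$. A one-line induction then gives $Ix^n\subseteq C$ for all $n$, and the poles of these
elements are unbounded.

Several ideas are borrowed. The plan of starting from a simple submodule of $C/A$ and finding an extension in degree
$\leq0$ is that of \cite[Propositions~3.2 and 4.8]{RSSmin}. The slope $\lambda$ and the modules of leading terms in
Notation~\ref{not:slope} adapt constructions in \cite[Lemma~3.9 and Theorem~7.1]{RSSmin}, which go back to
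\cite{RSSlong}. Following poles along $\sigma$-orbits is a technique of Artin and Stafford \cite{AS}, and the ideal $I$
corresponds to a minimal sporadic ideal in the sense of \cite{RSSshort}. What is new is the direct bound on poles,
the use of reflexive hulls in place of projective modules, and the treatment of finite dimensional modules.

No result of \cite{RSSmin} is used in the proofs. That paper also has theorems about general elliptic algebras,
notably on blowing down, and we do not reprove those.

%%%%%%%%%%%%%%%%%
\section{Generalities}\label{GENERALITIES}

This section fixes notation and records the standard facts that we need. Shifts of graded modules are defined by
$M[n]_j=M_{j+n}$. Veronese rings are never regraded, so $T=\bigoplus_n S_{dn}$ is a graded subring of $S$.

Let $E$ be an elliptic curve, $\sL$ an invertible sheaf of degree at least $2$, and $\sigma$ the translation by a
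point of infinite order, also written $\sigma$. The twisted homogeneous coordinate ring $B=B(E,\sL,\sigma)$ has
components $B_n=H^0(E,\sL_n)$, where $\sL_n=\sL\otimes\sigma^*\sL\otimes\dots\otimes(\sigma^{n-1})^*\sL$.
The product of $y\in B_n$ and $y'\in B_m$ is $y\otimes(\sigma^n)^*y'$. Each $\sL_n$ is globally generated. We have
$Q_{gr}(B)=K[t,t^{-1};\sigma]$, where $K=\kk(E)$ and $tf=(f\circ\sigma)t$.

\begin{notation}\label{not:algebras}
Throughout the paper $S$ is one of the following algebras.
\begin{enumerate}
\item A quadratic or cubic Sklyanin algebra of dimension three \cite{ATV1,ATV2}. Here we put $\wt S=S$ and
$\epsilon=0$.
\item A Van den Bergh quadric $\wt S/\Omega\wt S$, where $\operatorname{char}\kk=0$, $\wt S$ is a four dimensional
Sklyanin algebra \cite{SSf} and $0\neq\Omega\in\wt S_2$ is central. Here we put $\epsilon=1$.
\end{enumerate}
In each case $\wt S$ is a noetherian Artin--Schelter regular algebra of global dimension $3+\epsilon$, with the
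Hilbert series of a weighted polynomial ring, and $S$ is a domain generated in degree one. The element $g\in S_d$ is
the image of a central element of $\wt S$, and $S/gS=B(E,\sL,\sigma)$ is a ring $B$ as above.
\end{notation}

We quote three results. They hold for both left and right modules, and $X$ denotes a nonzero finitely generated
graded $S$-module.
\begin{enumerate}
\item[(F1)] The algebra $S$ is Auslander--Gorenstein and Cohen--Macaulay of Gelfand--Kirillov dimension $3$
(\cite{Le}, or \cite[Proposition~2.4]{RSSshort}). Thus $\Ext^j_S(X,S)=0$ for $j<3-\GKdim X$, and
$\GKdim\Ext^j_S(X,S)\leq 3-j$ for all $j$.
\item[(F2)] The Auslander--Buchsbaum formula \cite{Jo}:
$\pd_{\wt S}X=3+\epsilon-\min\{j:\Ext^j_{\wt S}(\kk,X)\neq0\}$.
\item[(F3)] Modulo finite dimensional modules, the category of finitely generated graded $B$-modules is equivalent to
that of coherent sheaves on $E$ \cite[Theorem~1.3]{AV}. The right module attached to $\mathcal F$ is
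$\bigoplus_{n\geq0} H^0(E,\mathcal F\otimes\sL_n)$, and the degree shift translates torsion sheaves by
$\sigma^{\pm1}$. In particular, a graded right ideal whose homogeneous elements have no common zero on $E$ has finite
codimension. The same applies to $B^{(d)}$.
\end{enumerate}

\begin{notation}\label{not:local}
Put $Q=Q_{gr}(S)$, $G=S[g^{-1}]$ and $A=G_0$. For a graded module or algebra $X$, write $X^\circ=X[g^{-1}]_0$.
Since $S$ is generated in degree one, $G$ is strongly graded: $G_iG_j=G_{i+j}$ for all $i,j$. So each $G_i$ is an
invertible $A$-bimodule, and $\sX\mapsto\sX_i$ is an equivalence from graded $G$-modules to $A$-modules. If one
component of $\sX$ is finite dimensional then all are, and $\dim\sX_{i+d}=\dim\sX_i$.

A bar denotes the image under $S_{(g)}\to S_{(g)}/gS_{(g)}=Q_{gr}(B)$. A nonzero homogeneous $q\in Q$ can be written
as $g^jab^{-1}$ with $a,b\in S\ssm gS$ homogeneous. Its \emph{valuation} is $v(q)=j$ and its \emph{leading term} is
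$\lt(q)=\ol a\,\ol b^{\,-1}$. We set $v(0)=\infty$. Then $v(qq')=v(q)+v(q')$ and $\lt(qq')=\lt(q)\lt(q')$.
For $U=S$ or $T$, the ring $U_{(g)}$ is spanned by the homogeneous $q\in Q_{gr}(U)$ with $v(q)\geq0$, and
\begin{equation}\label{eq:intersection}
U[g^{-1}]\cap U_{(g)}=U.
\end{equation}
For a nonzero finitely generated graded left $S$-submodule $P\subset Q$, we identify $P^*=\Hom_S(P,S)$ with
$\{q\in Q: Pq\subseteq S\}$, and the reflexive hull $P^{**}$ with $\{q\in Q:qP^*\subseteq S\}$.
\end{notation}

The following consequences are well known.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The ring $A$ satisfies no polynomial identity, and its nonzero ideals have finite codimension.
\item The right $A$-module $Q_0/A$ has no nonzero finite dimensional submodule. Each nonzero submodule contains a
nonzero submodule whose proper factors are all finite dimensional.
\item For $P$ as above, $(P^{**})^\circ/P^\circ$ is finite dimensional.
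\item As right $B$-modules, $\Hom_B(\kk,Q_{gr}(B)/B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The filtration of $A$ by the spaces $S_{dn}g^{-n}$ has $\gr A=B^{(d)}$, and it is enough to prove the graded
statements for this ring. It is not PI because $\sigma$ has infinite order. The common zeros of a nonzero graded ideal
form a finite set. Left multiplication by $B_d$ shows that this set is stable under $\sigma^d$, so it is empty and
(F3) applies.

(2) A nonzero finite dimensional submodule of $Q_0/A$ would generate a graded submodule of
$Q/G=(S_{(g)}/S)[g^{-1}]$ with components of bounded dimension. Then $S_{(g)}/S$ would have a cyclic graded submodule
$X\neq0$ with $\GKdim X\leq1$. The preimage of $X$ in $Q$ gives a nonzero class in $\Ext^1_S(X,S)$, contrary to (F1).

If $F$ is a finitely generated torsion $A$-module with a good filtration, the Hilbert function of $\gr F$ is
eventually constant, by (F3). This constant, the multiplicity of $F$, is additive on short exact sequences and is zero
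exactly when $\dim F<\infty$. For the second assertion, take a nonzero finitely generated submodule of least
multiplicity.

(3) We have $P^{**}/P\cong\Ext^2_S(X,S)$, where $X$ is the Auslander transpose of $P$. By (F1) this module has
Gelfand--Kirillov dimension at most one, so its Hilbert function is bounded.

(4) A homogeneous $y\in Q_{gr}(B)$ with $yB_1\subseteq B$ lies in $B$, since the sections in $B_1$ have no common zero.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Two key lemmas}\label{KEY}

The first lemma of this section bounds the poles of the elements of a noetherian overring. The second constructs an
element whose powers will violate that bound.

\begin{notation}\label{not:slope}
Let $R$ be a cg noetherian algebra with $T\subseteq R\subset Q$. Let $\lambda$ be the least value of $v(r)/\deg r$ on
a finite set of homogeneous generators of $R$ of positive degree. For homogeneous $q\in Q$ put
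\[ w(q)=v(q)-\lambda\deg q.\]
Then $w\geq0$ on $R$. Since $T\subseteq R$, we have $\lambda\leq0$ and so $w(g)=1-d\lambda>0$. (In the situation of
Theorem~\ref{ithm:main}, $\lambda=0$ and $w=v$.) For $c\geq0$ let
\[V(c)=\operatorname{span}\{\lt(r): r\in R \text{ homogeneous},\ w(r)=c\}\subseteq Q_{gr}(B),\qquad Z=V(0).\]
As $\deg\lt(r)=(1-d\lambda)\deg r-dw(r)$, the numbers $w(r)$ and $\deg\lt(r)$ determine $\deg r$ and $v(r)$. Hence
taking leading terms identifies $R^{\geq c}/R^{>c}$ with $V(c)$, where $R^{\geq c}$ and $R^{>c}$ are the ideals of $R$
spanned by the homogeneous elements with $w\geq c$ and $w>c$. It follows that $Z$ is a cg algebra, and that each
$V(c)$ is a $Z$-bimodule, finitely generated on each side. By the choice of $\lambda$, we have $Z\neq\kk$.
\end{notation}

For $0\neq y=ft^n\in Q_{gr}(B)$ and $p\in E$, let $\ord_p(y)$ be the order of vanishing of $f\in K$ at $p$. Thus
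\begin{equation}\label{eq:ord}
\ord_p(yy')=\ord_p(y)+\ord_{\sigma^np}(y'),\qquad\text{where } n=\deg y.
\end{equation}

\begin{lemma}\label{lem:poles}
Let $R$ be a cg noetherian algebra with $T\subseteq R\subset Q$. Then the integers $\ord_p\lt(r)$, for $p\in E$ and
nonzero homogeneous $r\in R[g^{-1}]$, are bounded below.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_s$ be nonzero homogeneous generators of $Z$ of positive degree, and put
$e=\sum_i\sum_{p\in E}|\ord_p(z_i)|$. If $z$ is a monomial in the $z_i$, then \eqref{eq:ord} expresses $\ord_p(z)$ as
a sum of orders of the $z_i$ at \emph{distinct} points of the $\sigma$-orbit of $p$. Hence $|\ord_p(z)|\leq e$ for
all $p$.

Since $\lt(g)=1$, the element $y=\lt(r)$ lies in some $V(c)$. Write $V(c)=\sum_jy_jZ$ for finitely many nonzero
homogeneous $y_j$, and let $\Sigma$ be the finite set of their poles. By \eqref{eq:ord}, every nonzero homogeneous
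element of $V(c)$ has order at least $-e$ at each point outside $\Sigma$. Given $p\in E$, choose a power $z$ of $z_1$
such that $p'=\sigma^{-\deg z}p\notin\Sigma$. As $zy\in V(c)$,
\[-e\ \leq\ \ord_{p'}(zy)\ =\ \ord_{p'}(z)+\ord_p(y)\ \leq\ e+\ord_p(y).\]
So $\ord_p(y)\geq-2e$, and this bound does not depend on $c$.
\end{proof}

\begin{lemma}\label{lem:degreezero}
Let $A\subset\sM\subset Q_0$ be a right $A$-module with $\sM/A$ simple. Then there are a homogeneous element
$y\in\sM G\ssm G$ and an element $x\in(S+Sy)^{**}$ of degree zero such that $v(x)=0$ and $\ol x\in K\ssm\kk$.
\end{lemma}

\begin{proof}
Put $M=\sM G\cap S_{(g)}$ and $N=M/S$. Clearing denominators gives a homogeneous $b\in S\ssm gS$ with
$b\sM\subseteq G$. Then $bM\subseteq S$ by \eqref{eq:intersection}, so $N$ is finitely generated. Also by
\eqref{eq:intersection}, $N$ embeds in $N[g^{-1}]=\sM G/G$, which is a simple object among graded $G$-modules.
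Let $i$ be the least integer with $N_i\neq0$, and choose $y\in M_i\ssm S$. Note that $y\notin G$.

We claim that
\begin{equation}\label{eq:lowdegree}
\Ext^1_S(N,S)_j\neq0\quad\text{for some } j\leq-i.
\end{equation}
Since $M\cap gS_{(g)}=Mg$, we have $N/Ng=\ol M/B$, and so $\Hom(\kk,N/Ng)=0$ by Lemma~\ref{lem:basic}(4). Now $g$ acts
injectively on $N$ and acts as zero on $\Ext^*_{\wt S}(\kk,N)$. Hence $\Ext^j_{\wt S}(\kk,N)=0$ for $j=0,1$. By (F2),
the minimal graded free resolution of $N$ over $\wt S$ has length $m\leq1+\epsilon$. By minimality its last term is
generated in degrees $\geq i+m$, and $\Ext^m_{\wt S}(N,\wt S)$ is nonzero in some degree $\leq-i-m$. Rees's change of
rings isomorphism gives
\[\Ext^{m-\epsilon}_S(N,S)\cong\Ext^m_{\wt S}(N,\wt S)[-2\epsilon].\]
As $N$ is torsion, $\Hom_S(N,S)=0$, and so $m=1+\epsilon$. Therefore $\Ext^1_S(N,S)$ is nonzero in some degree
$\leq-i-1+\epsilon$. This proves \eqref{eq:lowdegree}.

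Since $N\otimes_SS_{(g)}=0$, we have $\Ext^*_S(N,S_{(g)})=0$, and so $\Ext^1_S(N,S)\cong\Hom_S(N,S_{(g)}/S)$. Thus
there is a nonzero homogeneous map $h:N\to S_{(g)}/S$ of degree $\leq-i$. It is injective, because $g$ acts
injectively on both modules and $N[g^{-1}]$ is simple. Write $h(y+S)=y'+S$, where $y'\notin S$ is homogeneous of
degree $\leq0$. Put $P=S+Sy$. Then $P^*=\{s\in S:ys\in S\}$ is the annihilator of $y+S$. Hence $y'P^*\subseteq S$;
that is, $y'\in P^{**}$.

As $y\in S_{(g)}$, the right ideal $P^*$ contains a homogeneous element $s\notin gS$. So
$P^{**}\subseteq Ss^{-1}\subseteq S_{(g)}$, and $P^{**}\cap gS_{(g)}=gP^{**}$ by \eqref{eq:intersection}. Let
$-n\leq0$ be the least degree in which $P^{**}$ is nonzero. Reduction modulo $g$ is then injective on
$(P^{**})_{-n}$. If $n=0$, this space contains the independent elements $1$ and $y'$. If $n>0$, then
$(P^{**})_0\supseteq S_n(P^{**})_{-n}$, while $\dim B_n\geq2$. In both cases the image of $(P^{**})_0$ in $K$ has
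dimension at least two, and this provides $x$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Finite dimensional modules}\label{FINITE}

In this section we show that one ideal of finite codimension kills every finite dimensional $A$-module. Only the
quadrics need an argument, and it rests on their line modules.

So let $S=\wt S/\Omega\wt S$ be a quadric; thus $\dim S_n=(n+1)^2$. A \emph{line module} is a cyclic graded left
module $L$, generated in degree zero, with $\dim L_n=n+1$ for $n\geq0$. We use the following results of Levasseur and
Smith. They are the only reason for the assumption on the characteristic.
\begin{enumerate}
\item[(L1)] The shifts of line modules over $\wt S$ are the Cohen--Macaulay graded modules of Gelfand--Kirillov
dimension $2$ and multiplicity $1$ \cite[Section~2, in particular Proposition~2.12]{LS}. For a module of this
dimension, Cohen--Macaulay means that $\pd_{\wt S}\leq2$.
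\item[(L2)] The line modules over $\wt S$ are the modules $L(p,q)=\wt S/\wt SW$, where $p,q\in E$ and
$W\subset\wt S_1=H^0(E,\sL)$ is the two dimensional space of sections vanishing on the divisor $(p)+(q)$
\cite[Theorem~4.5]{LS}.
\item[(L3)] There is a point $r\in E$ such that $\Omega$ kills $L(p,q)$ if and only if $p+q\in\{r,\,-r-2\sigma\}$
(\cite[Corollaries~6.6 and 6.9]{LS} and \cite[Section~10]{SV}).
\end{enumerate}
The comparison of divisors in the next proof is familiar from the study of fat points in \cite{LS,SSn}.

\begin{lemma}\label{lem:lines}
Let $S$ be a quadric. There is an integer $m\geq1$ such that, for each line module $L$ over $S$ and each $i\in\ZZ$,
every finite dimensional factor of $L[i]^\circ$ has dimension at most $m$.
\end{lemma}

\begin{proof}
Such a factor is the component $\sX_i$ of a graded factor $\sX$ of $L[g^{-1}]$. Let $X$ be the image of $L$ in $\sX$.
Then $g$ acts injectively on $X$, and $X_j=\sX_j$ for $j\gg0$. By (F2), $\pd_{\wt S}X\leq3$, so the kernel of
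$L\to X$ has projective dimension at most $2$. By (L1) there is therefore an exact sequence
\[0\to L'[-n]\to L\to X\to0,\]
where $L'$ is a line module over $S$. Comparing Hilbert functions gives $n=\dim\sX_i$.

Write $L=L(p,q)$ and $L'=L(p',q')$. The sequence stays exact modulo $g$, and $X/gX$ is finite dimensional. So
$(L'/gL')[-n]$ and $L/gL$ define the same sheaf under (F3). As $L/gL=B/BW$, and similarly for $L'$, this says that the
divisor $(p)+(q)$ is the translate of $(p')+(q')$ by $\pm n\sigma$. Thus $p+q=p'+q'\pm2n\sigma$ in $E$. By (L3),
$2n\sigma\in\{0,\pm(2r+2\sigma)\}$. Since $\sigma$ has infinite order, only finitely many $n$ are possible.
\end{proof}

\begin{proposition}\label{prop:ideal}
For each algebra $S$ in Notation~\ref{not:algebras}, the ring $A$ has an ideal $I$ of finite codimension that
annihilates every finite dimensional left or right $A$-module.
\end{proposition}

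\begin{proof}
If $S$ is a quadratic or cubic Sklyanin algebra, then $A$ is simple by \cite[Theorem~7.3]{ATV2}, and we take $I=A$.
Now let $S$ be a quadric, and let $I$ be the intersection of all ideals of finite codimension. Put $c=4m$, with $m$ as
in Lemma~\ref{lem:lines}. We will show that every finite dimensional factor ring $D$ of $A$ satisfies the standard
identity of degree $2c$. Then so does $A/I$. By Lemma~\ref{lem:basic}(1), $I$ is therefore nonzero, and so has finite
codimension.

Fix a line module $S/SW$ over $S$, as is possible by (L2) and (L3). Let $0\neq b\in W$ and put
$\beta=b^2g^{-1}\in A$. The module $SW/Sb$ is cyclic and has dimension $n$ in each degree $n\geq0$, so it is a shifted
line module. Hence $S/Sb^2$ has a filtration whose factors are four shifted line modules. Since
$A/A\beta=(S/Sb^2)^\circ$, Lemma~\ref{lem:lines} gives $\dim D/D\beta\leq c$.

By Fitting's lemma, $Y_b=\{a\in D:a\beta^n=0\text{ for }n\gg0\}$ is a direct summand of the left module $D$, and
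$Y_b/Y_b\beta\cong D/D\beta$. As $\beta$ acts nilpotently on the right of $Y_b$, it follows that $Y_b$ is generated by
$c$ elements over the commutative ring $\kk[\beta]$. So $\End_{\kk[\beta]}(Y_b)$ is a factor of a subring of
$M_c(\kk[\beta])$. By the Amitsur--Levitzki theorem it satisfies the standard identity of degree $2c$, and $D$ acts on
the left of $Y_b$ through this ring.

It remains to see that $\bigoplus_bY_b$ is a faithful $D$-module. Let $F$ be a simple left $D$-module. The determinant
of $b^2g^{-1}$ on $F$ is a homogeneous polynomial of degree $2\dim F$ in $b\in W$. Since $\dim W=2$, it vanishes at
some $b\neq0$. For this $b$, the module $F$ is a factor of $D/D\beta$, and hence of $Y_b$. So the projective module
$\bigoplus_bY_b$ maps onto every simple $D$-module. It is therefore a generator, and in particular faithful.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Overrings of Sklyanin algebras and quadrics}\label{MINIMAL}

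We now combine the results of the last two sections. The next proposition makes no finiteness assumption on the
overring.

\begin{proposition}\label{prop:powers}
Let $C$ be an algebra with $A\subsetneqq C\subseteq Q_0$. Then there are nonzero homogeneous elements $u,u'\in G$, and
an element $x\in Q_0$ with $v(x)=0$ and $\ol x\in K\ssm\kk$, such that $ux^nu'\in C$ for all $n\geq0$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal from Proposition~\ref{prop:ideal}. By Lemma~\ref{lem:basic}(2), the right module $C/A$ has a
nonzero submodule $F$ whose proper factors are finite dimensional, and $FI\neq0$. As $FI$ lies in every nonzero
submodule of $F$, it is simple. Write $FI=\sM/A$; this module is infinite dimensional by the same lemma. Take $y$ and
$x$ from Lemma~\ref{lem:degreezero}, and put $i=\deg y$ and $P=S+Sy$.

Since $G$ is strongly graded, $C'=G_{-i}CG_i$ is a ring containing $A$. As $y\in CG_i$, it also contains
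$P^\circ=A+G_{-i}y$. By Lemma~\ref{lem:basic}(3), $I$ kills $(P^{**})^\circ/P^\circ$, and so
\begin{equation}\label{eq:Ix}
Ix\subseteq C'.
\end{equation}

Next consider the right ideal $J=(P^*)^\circ=\{a\in A:ya\in G\}$. Since $x\in P^{**}$, we have $xJ\subseteq A$. The
module $(\sM G/G)_i$ is simple and infinite dimensional, because $(\sM G/G)_0=\sM/A$ is. It is generated by $y+G$, so
it is isomorphic to $A/J$. Thus $J$ is a maximal right ideal that does not contain $I$, and we can write $1=a+a'$ with
$a\in J$ and $a'\in I$. If $Ix^n\subseteq C'$, then \eqref{eq:Ix} gives
\[Ix^{n+1}=Ix(a+a')x^n\ \subseteq\ I(xa)x^n+(Ix)(a'x^n)\ \subseteq\ C'.\]
By induction, $Ix^n\subseteq C'$ for all $n\geq0$. Since $G_iC'G_{-i}=C$, any nonzero $u\in G_iI$ and $u'\in G_{-i}$
have the required property.
\end{proof}

We can now prove Theorem~\ref{ithm:main}. Part (2) below includes the second, non-noetherian, hypothesis allowed in
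\cite[Theorem~6.16]{RSSmin}. There a $\ZZ$-graded overring is called \emph{finitely graded} if its components are
finite dimensional, and the \emph{$g$-divisible hull} of an overring $R\subseteq U_{(g)}$ is
$\wh R=R[g^{-1}]\cap U_{(g)}$.

\begin{theorem}\label{thm:main}
Let $U=S$ or $U=T$, and let $R$ be a $\ZZ$-graded algebra with $U\subseteq R\subseteq Q_{gr}(U)$.
\begin{enumerate}
\item If $R$ is cg and noetherian, then $R\subseteq U[g^{-1}]$.
\item Suppose that $R\subseteq U_{(g)}$. If $R$ is finitely graded and noetherian, or if $\wh R$ is finitely graded,
then $R=U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $R^\circ=A$. Then $R[g^{-1}]=R^\circ\,U[g^{-1}]=U[g^{-1}]$, by strong grading. If also
$R\subseteq U_{(g)}$, then $R=U$ by \eqref{eq:intersection}. So both conclusions hold in this case.

Now suppose that $R^\circ\neq A$; we show that none of the hypotheses can hold. Apply Proposition~\ref{prop:powers} to
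$C=R^\circ$ and put $r_n=ux^nu'\in R[g^{-1}]$. The function $\ol x$ is not constant, so it has a pole $p\in E$. Let
$p'=\sigma^{-\deg\lt(u)}p$. By \eqref{eq:ord},
\[\ord_{p'}\lt(r_n)=\ord_{p'}\lt(u)+n\ord_p(\ol x)+\ord_p\lt(u'),\]
which tends to $-\infty$. By Lemma~\ref{lem:poles}, $R$ is not cg and noetherian. This proves (1).

If $R$ is finitely graded, then the finite dimensional domain $R_0$ equals $\kk$. Multiplying by $U_j$ then shows that
$R_{-j}=0$ for $j>0$. If $R$ is also noetherian it is therefore cg, and this has just been excluded. Finally, let
$R\subseteq U_{(g)}$ and put $j=-v(uu')$. The elements $g^jr_n$ have valuation zero, so they all lie in $\wh R_{dj}$.
They are linearly independent, because the powers of $\ol x$ are. So $\wh R$ is not finitely graded.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Overrings in the graded quotient ring}\label{ORDERS}

It remains to describe the overrings that involve negative powers of $g$. By Theorem~\ref{thm:main}(1) their leading
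terms lie in $B$, and we finish by studying zeros in the way that Lemma~\ref{lem:poles} studied poles. Note that the
space $U(\lambda)$ of \eqref{eq:Ulambda} is spanned by the homogeneous $q\in U[g^{-1}]$ with $v(q)\geq\lambda\deg q$.
In particular it is a graded algebra.

\begin{theorem}\label{thm:orders}
Let $U=S$ or $U=T$, let $R$ be a cg noetherian algebra with $U\subseteq R\subset Q_{gr}(U)$, and define $\lambda$ as
in Notation~\ref{not:slope}.
\begin{enumerate}
\item There is an integer $m\geq0$ with $g^mU(\lambda)\subseteq R\subseteq U(\lambda)$.
\item If $R$ is a maximal order, then $R=U(\lambda)$. In that case $R^{(n)}\cong S^{(n')}$ whenever $n$ is a positive
multiple of $d$ with $\lambda n\in\ZZ$, where $n'=n-d\lambda n\geq n$. This is a Veronese ring of both $S$ and $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Keep Notation~\ref{not:slope}. By Theorem~\ref{thm:main}(1) we have $R\subseteq U(\lambda)$. So $Z$ and the $V(c)$
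lie in $\ol U$, which is $B$ or $B^{(d)}$. We regard their homogeneous elements as sections of the sheaves $\sL_j$.

We first show that $\ol U$ is a finitely generated left $Z$-module. Suppose that all homogeneous elements of $Z_{>0}$
vanish at some $p\in E$. Each $V(c)$ is a finitely generated left $Z$-module, so its elements of large degree vanish
at $p$ too. Take a nonzero homogeneous $z\in Z_{>0}$, and a positive multiple $\ell$ of $d$ such that $z$ does not
vanish at $\sigma^jp$ for any $j\geq\ell$. Choose $b\in U_\ell$ such that $\ol b$ does not vanish at $p$. Then none of
the elements $\ol bz^j\in V(w(b))$ vanishes at $p$, which is a contradiction. By (F3), the right ideal $Z_{>0}\ol U$
therefore has finite codimension in $\ol U$. By the graded Nakayama lemma, $\ol U=\sum_iZ\ol{b_i}$ for finitely many
homogeneous $b_i\in U\ssm gU$.

Put $c=\max_iw(b_i)$. We claim that $R$ contains every nonzero homogeneous $q\in U[g^{-1}]$ with $w(q)\geq c$.
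Omitting zero terms, write $\lt(q)=\sum_i\lt(r_i)\ol{b_i}$, where the $r_i\in R$ are homogeneous with $w(r_i)=0$ and
all terms have the same degree. Let $j_i=v(q)-v(r_i)$ and $q_i=g^{j_i}r_ib_i$. Then $q_i$ and $q$ have the same
valuation, and their leading terms have the same degree. Hence $\deg q_i=\deg q$ and $w(q_i)=w(q)$. It follows that
$j_iw(g)=w(q)-w(b_i)\geq0$, so $j_i\geq0$ and $q_i\in R$. The difference $q-\sum_iq_i$ has larger valuation than $q$,
and so also a larger value of $w$. After finitely many such steps we reach an element of valuation $\geq0$, which lies
in $U\subseteq R$ by \eqref{eq:intersection}. This proves the claim, and (1) holds for any $m$ with $mw(g)\geq c$.

(2) The equality $R=U(\lambda)$ follows from (1) and the definition of a maximal order. For $n$ and $n'$ as in the
statement, $R_{nj}=g^{\lambda nj}S_{n'j}$ for all $j\geq0$. Since $g$ is central, multiplication by $g^{-\lambda nj}$
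on $R_{nj}$ defines an algebra isomorphism $R^{(n)}\to S^{(n')}$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section*{Index of notation}

{\small
\noindent $S$, $\wt S$, $\epsilon$, $g$, $B$ \hfill Notation~\ref{not:algebras}

\noindent $T$, $d$, $U_{(g)}$, $U(\lambda)$, maximal order \hfill Section~\ref{INTRO}

\noindent $Q$, $G$, $A$, $X^\circ$, $v$, $\lt$, $P^{**}$ \hfill Notation~\ref{not:local}

\noindent $\lambda$, $w$, $V(c)$, $Z$ \hfill Notation~\ref{not:slope}

\noindent $\ord_p$ \hfill \eqref{eq:ord}

\noindent $I$ \hfill Proposition~\ref{prop:ideal}

\noindent $\wh R$, finitely graded \hfill Section~\ref{MINIMAL}
\par}

\end{document}
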